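# Schrödinger maps on flat tori below the half-derivative threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Schrödinger map flow from a flat torus $\mathbb T^d$ into any compact Kähler manifold is locally well-posed in $H^\sigma$ for $\sigma>d/2+s_d$, where $s_2=1/2$, $s_3=2/5$ and $s_d=(d+2)/(4d+2)$ for $d\ge4$. For null-homotopic maps into $\mathbb S^2$ and $d\ge 8$ we reach $\sigma>d/2+4/(d+6)$, so the gap to scaling tends to zero as $d\to\infty$. The main tools are Strichartz estimates for rough magnetic Schrödinger operators beyond the semiclassical time scale.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\Gamma$ be a flat torus, $d\ge2$. Let $\mathcal N\subset\mathbb R^n$ be an isometrically embedded compact Kähler manifold with complex structure $\mathcal J$. The Schrödinger map flow is $\partial_tu=\mathcal J(u)\nabla^u_k\partial_ku$, where $\nabla^u$ is the pulled-back connection. Extend $\mathcal J$ by zero on normal vectors, and then to a smooth compactly supported matrix function on $\mathbb R^n$. The equation becomes
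$$\partial_tu=\mathcal J(u)\Delta u=\partial_k\big(\mathcal J(u)\partial_ku\big)-\big(\mathcal J'(u)\partial_ku\big)\partial_ku. \tag{1.1}$$
The last form defines weak solutions. The scaling exponent is $d/2$.

### Previous results

The classical local theory is due to Ding–Wang [DW] and McGahagan [M], and requires $\sigma>d/2+1$. On $\mathbb R^d$, small data can be treated at the scaling regularity [BIKT, L], using local smoothing, which fails on tori. The best periodic results known to us are those of Tu and Zhou [TZ]. They obtain local well-posedness in $H^\sigma$ for

- $\sigma>d/2+1/2$, if $\mathcal N=\mathbb S^2$ and $d\ge3$;
- $\sigma>d/2+5/6$, for compact Kähler targets and $d\ge2$.

There, well-posedness means existence, uniqueness as a limit of smooth solutions, and Lipschitz dependence in $H^{\sigma-1}$.

### New results

Put
$$s_d=\max\Big\{\frac2{d+2},\ \frac{d+2}{4d+2}\Big\}.$$
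We consider two settings.

**(A)** $\mathcal N$ is any compact Kähler manifold, $d\ge2$, all data are admissible, and $s_*=s_d$.

**(B)** $\mathcal N$ is a compact Riemann surface, $d\ge8$, and $s_*=4/(d+6)$. A map $u_0$ is admissible if the line bundle $u_0^*T\mathcal N$ is trivial. This includes all null-homotopic maps.

**Theorem 1.** *In either setting, let $\sigma>d/2+s_*$ and $0<\alpha<\min(1,\sigma-d/2-s_*)$. For every $M$ there are $T,C>0$ such that the following hold for admissible $u_0\in H^\sigma(\mathbb T^d;\mathcal N)$ with $\|u_0\|_{H^\sigma}\le M$.*

1. *There is a solution $u\in C([0,T];H^\sigma)\cap L^2(0,T;C^{1+\alpha})$ with $u(0)=u_0$ and norm at most $C$. It is smooth if $u_0$ is smooth.*
2. *It is unique among weak solutions in $C([0,T];H^1)\cap L^2(0,T;W^{1,\infty})$.*
3. *The map $u_0\mapsto u$ is continuous from $H^\sigma$ to $C([0,T];H^\sigma)$, and*
$$\|u-\tilde u\|_{L^\infty H^{\sigma-1}}\le C\|u_0-\tilde u_0\|_{H^{\sigma-1}}. \tag{1.2}$$

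The thresholds for $\sigma-d/2$ compare as follows.

| | $d=2$ | $d=3$ | $d=4$ | $d=10$ | $d\to\infty$ |
|---|---|---|---|---|---|
| [TZ], Kähler targets | 5/6 | 5/6 | 5/6 | 5/6 | 5/6 |
| [TZ], $\mathbb S^2$ | 5/6 | 1/2 | 1/2 | 1/2 | 1/2 |
| Setting (A) | 1/2 | 2/5 | 1/3 | 2/7 | 1/4 |
| Setting (B) | | | | 1/4 | 0 |

Thus (A) alone improves both theorems of [TZ] in every dimension. We do not claim optimality in any fixed dimension.

The main new ingredient is linear. Let $D=-i\nabla$. For Hermitian $m\times m$ matrix functions $A=(A_1,\dots,A_d)$, set
$$B_A=A\cdot D+D\cdot A,\qquad H_A=-\Delta+B_A .$$

**Theorem 2.** *Let $I$ be a compact interval and $A$ be smooth on $I\times\mathbb T^d$. Suppose that $b\ge1$ is continuous and*
$$\int_Ib^2\,dt\le C_0,\qquad\|A(t)\|_\infty\le b(t),\qquad\|\nabla A(t)\|_\infty\le b(t)^2. \tag{1.3}$$
*Let $v$ be smooth with spatial Fourier support in $|\xi|\le\lambda$, where $\lambda\ge2$, and let $f=(i\partial_t-H_A)v$. Then*
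$$\|v\|_{L^2(I;L^\infty)}\le C\lambda^{d/2-1+s}\big(\|v\|_{L^\infty L^2}+\|f\|_{L^1L^2}\big)$$
*in each of the following cases:*

*(a) $s>s_d$;*

*(b) $s>4/(d+6)$, $m=1$, $d\ge8$, and for some $\varepsilon>0$*
$$\|A(t)\|_{H^{d/2+\varepsilon}}+\|\partial_tA(t)\|_{H^{d/2-2+\varepsilon}}\le b(t). \tag{1.4}$$
*The constant depends only on $\Gamma,m,s,\varepsilon,C_0$.*

### Method and credits

Working on time intervals of length $\lambda^{-1}$, as in Burq–Gérard–Tzvetkov [BGT], costs half a derivative. For (a), we follow wave packets while they wind many times around the torus, and count those that reach a given point. For (b), we sort frequencies by how strongly they resonate with $A$. Resonant frequencies need shorter time intervals, but they lie near hyperplanes, which gives a compensating gain.

We use several known ideas. Truncating coefficients and subdividing time goes back to [BC, Ta]. Step 3 of Section 4 uses an observation of Journé–Soffer–Sogge [JSS], and direction-dependent phase corrections appear in [RT]. Our gauge is modelled on those of Tao [T] and Sterbenz–Tataru [ST]. The Hessian of the distance function was used for uniqueness by Song–Wang [SW]. The limiting argument uses frequency envelopes as in [T, IT]. For the free equation beyond the semiclassical time scale, see [Q].

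The only result on Schrödinger maps that we assume is from [DW]: *smooth data have a smooth local solution, whose lifespan is bounded below in terms of $\|u_0\|_{H^k}$ for some $k=k(d)$.*

## 2. Preliminaries

Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S_\rho=\chi(D/\rho)$ for real $\rho\ge1$. Put $P_1=S_1$ and $P_\lambda=S_\lambda-S_{\lambda/2}$ for dyadic $\lambda\ge2$. We use the norms
$$\|f\|_{H^r}^2=\sum_\lambda\lambda^{2r}\|P_\lambda f\|_2^2,\qquad\|f\|_{C^r}=\sup_\lambda\lambda^r\|P_\lambda f\|_\infty ,$$
the latter for noninteger $r>0$. "Spectrum" means spatial Fourier support. We freely use Bernstein's inequalities and Moser's estimate $\|\Phi(f)\|_{H^r}\le C(\|f\|_\infty)(1+\|f\|_{H^r})$ for smooth $\Phi$ and $r>0$; see [BCD, Ch. 2].

Write $[h]_\theta=\sup_{\rho\ge1}\rho^{-\theta}\|S_\rho h\|_\infty$. Then $[h]_\theta\lesssim\|h\|_{L^{d/\theta}}$ for $0\le\theta\le1$. The next estimates are standard; the last is Meyer's multiplier lemma.

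**Lemma 3.** *Let $r>0$ and $\theta\ge0$. Then*
$$\|fh\|_{H^r}\lesssim\|f\|_\infty\|h\|_{H^r}+\|f\|_{H^{r+\theta}}[h]_\theta, \tag{2.1}$$
$$\Big(\sum_\lambda\lambda^{2r}\|[P_\lambda,B_A]v\|_2^2\Big)^{1/2}\lesssim\|\nabla A\|_\infty\|v\|_{H^r}+\|A\|_{H^{r+1}}\|v\|_\infty. \tag{2.2}$$
*If $\dot z_\rho=\rho\partial_\rho S_\rho z$ and $\|\partial^\gamma m_\rho\|_\infty\le C_\gamma K\rho^{\theta+|\gamma|}$ for all $\gamma$, then*
$$\Big\|\int_1^\infty m_\rho\dot z_\rho\,\frac{d\rho}\rho\Big\|_{H^r}\lesssim K\|z\|_{H^{r+\theta}}, \tag{2.3}$$
*and likewise for the Hölder norms.*

*Proof.* For (2.1), write
$$fh=\sum_\lambda S_{8\lambda}f\,P_\lambda h+\sum_{\lambda\ge16}P_\lambda f\,S_{\lambda/16}h.$$
The $\lambda$-th terms have spectrum in $|\xi|\lesssim\lambda$. Estimate them in $L^2$ and sum, using $r>0$.

In (2.2), the terms containing $\operatorname{div}A$ are covered by (2.1). In $[P_\lambda,A]\cdot Dv$, split $v$ into frequencies $\ll\lambda$, $\sim\lambda$ and $\gg\lambda$.

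- In the first part only frequencies $\sim\lambda$ of $A$ contribute. This gives $\lambda\|v\|_\infty\sum_{\rho\sim\lambda}\|P_\rho A\|_2$.
- For the second, use $\|[P_\lambda,A]\|_{L^2\to L^2}\lesssim\lambda^{-1}\|\nabla A\|_\infty$.
- In the third, $P_\rho v$ interacts only with frequencies $\sim\rho$ of $A$. This gives $\|\nabla A\|_\infty\sum_{\rho\gg\lambda}\|P_\rho v\|_2$.

Summing proves (2.2). Finally, (2.3) follows by Schur's test from
$$\|P_\lambda(m_\rho\dot z_\rho)\|_p\lesssim_L K\rho^\theta\min\{1,(\rho/\lambda)^L\}\|\dot z_\rho\|_p,\qquad p=2,\infty.\qquad∎$$

## 3. Wave packets and the proof of Theorem 2(a)

For smooth periodic Hermitian $a$, let $U_a(t,t')$ be the propagator of $i\partial_t-H_a$, on $\mathbb R^d$ or on $\mathbb T^d$. By the energy method, it is unitary on $L^2$ and preserves Schwartz functions. It commutes with the periodization $F\mapsto\sum_{n\in\Gamma}F(\cdot+n)$.

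Let $\ell R\ge1$. A function on $\mathbb R^d$ is an **$(\ell,R)$-packet at $(y,\xi)$** if it has the form $F(x)=e^{i\xi\cdot x}w(x-y)$, where
$$\|w\|_{(L)}:=\sum_{|\gamma|+|\gamma'|\le L}\|(x/\ell)^\gamma(D/R)^{\gamma'}w\|_2\le C_LR^{d/2}\quad\text{for all }L.$$
The constants $C_L$ will always be uniform in the parameters. Sobolev embedding at scale $1/R$ gives
$$|F(x)|\lesssim R^d\langle(x-y)/\ell\rangle^{-d-1}. \tag{3.1}$$
By the Leibniz rule, the following operations preserve packets, up to changing the constants:

- replacing $(y,\xi)$ by $(y+O(\ell),\xi+O(R))$;
- multiplying by a function $h$ with $|\partial^\gamma h|\lesssim R^{|\gamma|}$;
- applying a Fourier multiplier $p(D)$ with $|\partial^\gamma p|\lesssim R^{-|\gamma|}$.

Suppose such a symbol $p$ is supported in $|\xi|\le2\lambda$, and $R\lesssim\lambda$. A partition of unity at scale $R$ writes $p(D)\delta_y$ as a sum of packets at $(y,\xi)$. Here $\xi\in R\mathbb Z^d$ lies within $O(R)$ of $\operatorname{supp}p$.

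**Lemma 4.** *Let $a$ be as above and let $\varphi$ be a smooth real periodic scalar function. Suppose both have spectrum in $|k|\le2R$, and $\|\nabla\varphi\|_\infty\lesssim R$. Given $\xi\in\mathbb R^d$, put*
$$\tilde a=a+\nabla\varphi,\qquad V=(\partial_t+2\xi\cdot\nabla)\varphi+2\xi\cdot a+2a\cdot\nabla\varphi+|\nabla\varphi|^2.$$
*Suppose that the integral between $t'$ and $t$ of*
$$\Lambda=\frac R\ell+\frac{\|\tilde a\|_\infty}\ell+\|\nabla\tilde a\|_\infty+\frac{\|\nabla V\|_\infty}R$$
*is $O(1)$. Then $U_a(t,t')$ maps $(\ell,R)$-packets at $(y,\xi)$ to $(\ell,R)$-packets at $(y+2(t-t')\xi,\xi)$.*

*Proof.* Write the solution as
$$e^{i(\xi\cdot x-(t-t')|\xi|^2+\varphi(t,x))}\,w\big(t,x-y-2(t-t')\xi\big).$$
Then $i\partial_tw=(H_{\tilde a}+V)w$, with translated coefficients. Multiplication by $e^{\pm i\varphi}$ preserves packets, by Bernstein's inequality.

Put $X=x/\ell$ and $P=D/R$. The commutator $[X^\gamma P^{\gamma'},H_{\tilde a}+V]$ is a sum of monomials in $X,P$ of degree at most $|\gamma|+|\gamma'|$, multiplied on the left by bounded functions. These functions have the following sizes.

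- Commuting $X^\gamma$ with $\Delta$ gives $O(R/\ell+\ell^{-2})=O(R/\ell)$.
- Commuting $X^\gamma$ with $B_{\tilde a}$ gives $O(\|\tilde a\|_\infty/\ell)$.
- Commuting $P^{\gamma'}$ with $B_{\tilde a}+V$ gives $O(\|\nabla\tilde a\|_\infty+\|\nabla V\|_\infty/R)$, since each further derivative of a coefficient costs $O(R)$.

As $H_{\tilde a}+V$ is symmetric, $\big|\frac d{dt}\|w\|_{(L)}\big|\lesssim_L\Lambda\|w\|_{(L)}$. Apply Gronwall's inequality. ∎

We count packets as follows. If $R\lesssim\lambda$ and $0<|\tau|R\lesssim\ell$, then
$$\sum_{n\in\Gamma}\ \sum_{\xi\in R\mathbb Z^d,\ |\xi|\lesssim\lambda}R^d\Big\langle\frac{x+n-2\tau\xi}\ell\Big\rangle^{-d-1}\lesssim\Big(\frac\ell{|\tau|}\Big)^d(1+\lambda|\tau|)^d. \tag{3.2}$$
To see this, bound the sum in $\xi$ by an integral and substitute $z=2\tau\xi$. The ball $|z|\lesssim\lambda|\tau|$ is covered by $O((1+\lambda|\tau|)^d)$ fundamental domains. On each of them the periodized weight has integral $O(\ell^d)$.

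**Proof of Theorem 2(a).** Normalize $\|v\|_{L^\infty L^2}+\|f\|_{L^1L^2}=1$. Let $T=\lambda^{-2s_d}$ and $K=\lambda T\in[1,\lambda]$. Split $I$ into $O(1/T)$ intervals $J$ with $\int_Jb^2\le T$. Then $|J|\le T$.

Put $a=S_KA$. Since $\|A-a\|_\infty\lesssim b^2/K$,
$$\|B_{A-a}v\|_{L^1(J;L^2)}\lesssim(\lambda/K+1)T\lesssim1.$$
Also $v=S_\lambda v$. By Duhamel's formula, Minkowski's inequality and square summation over $J$, it suffices to prove
$$\|S_\lambda U_a(\cdot,t')\|^2_{L^2\to L^2(J;L^\infty)}\lesssim\lambda^{d-2}\log\lambda,\qquad t'\in J. \tag{3.3}$$

Let $t,t'\in J$ and $\tau=|t-t'|$. If $\tau\le\lambda^{-2}$, we use the Bernstein bound $\|S_\lambda U_a(t,t')S_\lambda\|_{L^1\to L^\infty}\lesssim\lambda^d$. Otherwise take
$$R=\max(K,\tau^{-1/2}),\qquad\ell=R\tau,\qquad\varphi=0.$$
Lemma 4 applies for all $|\xi|\lesssim\lambda$, because between $t'$ and $t$ we have
$$\int\|a\|_\infty\lesssim\tau^{1/2}\le\ell,\qquad\int\|\nabla a\|_\infty\lesssim T,\qquad\int\|\nabla V\|_\infty\lesssim\lambda T\le R.$$
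Decompose $S_\lambda\delta_y$, times a unit vector, into packets. Evolve them and periodize. Then (3.1) and (3.2) give
$$\|S_\lambda U_a(t,t')S_\lambda\|_{L^1\to L^\infty}\lesssim(K+\tau^{-1/2})^d(1+\lambda\tau)^d.$$
By $TT^*$ and Young's inequality, the left side of (3.3) is therefore at most a constant times
$$\lambda^{d-2}+\int_{\lambda^{-2}}^T(K+\tau^{-1/2})^d(1+\lambda\tau)^d\,d\tau\lesssim\lambda^{d-2}\log\lambda+\lambda^dT^{d/2+1}+\lambda^{2d}T^{2d+1}.$$
The two entries in the definition of $s_d$ make the last two terms at most $\lambda^{d-2}$. ∎

## 4. Proof of Theorem 2(b)

Keep the same normalization and put $\mu=\lambda^{4/(d+6)}$. Split $I$ into $O(\mu^2)$ intervals $J=[t_-,t_+]$ with $\int_Jb^2\le\mu^{-2}$. It suffices to prove
$$\|v\|_{L^2(J;L^\infty)}\lesssim\lambda^{d/2-1}\log\lambda. \tag{4.1}$$
Fix $J$ and set
$$\nu=|J|^{-1/2}\ge\mu,\qquad\tau_0=\frac\mu{\lambda\nu}\le\frac1\lambda,\qquad\mathcal E=\lambda\Big(\frac\lambda\mu\Big)^{d/2}\int_Jb\,dt.$$
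Since $\int_Jb\le(\mu\nu)^{-1}$,
$$|J|^{1/2}\mathcal E\le\lambda^{1+d/2}\mu^{-d/2-3}=\lambda^{d/2-1}. \tag{4.2}$$
Thus pointwise errors of size $O(\mathcal E)$ are acceptable in (4.1).

**Step 1: free estimates.** Take $0\le\eta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-2,2]$. For $|t|\le1/\lambda$, $1\le h\le\lambda$ and $|c|\lesssim\lambda$, van der Corput's lemma and integration by parts give
$$\Big|\int_{\mathbb R}e^{i(x\xi-t\xi^2)}\eta\Big(\frac{\xi-c}h\Big)d\xi\Big|\lesssim_L\min(h,|t|^{-1/2})\langle x\rangle^{-L}.$$
Taking products and periodizing, we get
$$\|S_\lambda e^{it\Delta}\|_{L^1\to L^\infty}\lesssim\lambda^d\langle\lambda^2t\rangle^{-d/2},\qquad|t|\le1/\lambda. \tag{4.3}$$
In the same way, in rotated coordinates, a product cutoff to a slab of width $h$ in the ball $|\xi|\le2\lambda$ has kernel $O(h\lambda^{d-1}\langle\lambda^2t\rangle^{-(d-1)/2})$.

For a weight $w\ge0$ on $|\xi|\le2\lambda$, extended by zero, define
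$$\mathcal S(w)=\|w(D)^{1/2}e^{it\Delta}\|^2_{L^2\to L^2([0,1/\lambda];L^\infty)}.$$
By duality and Plancherel, $\mathcal S$ is a supremum of positive linear functionals of $w$. Hence it is monotone and sublinear. By $TT^*$, we have $\mathcal S(1)\lesssim\lambda^{d-2}$, and the indicator of a slab of width $h$ has $\mathcal S\lesssim h\lambda^{d-3}$. Summing over dyadic $h$ gives, for every affine hyperplane $\Pi$,
$$\mathcal S\big((1+\operatorname{dist}(\cdot,\Pi))^{-1}\big)\lesssim\lambda^{d-3}\log\lambda. \tag{4.4}$$

If $\nu\ge\lambda/\mu$, then $|J|\le1/\lambda$ and $\|S_\lambda B_Av\|_{L^1(J;L^2)}\lesssim\lambda\int_Jb\le1$. In this case (4.1) follows from the free estimate. From now on assume $\nu<\lambda/\mu$.

**Step 2: Fourier representation of $A$.** For $k$ in the dual lattice, put
$$e_k=\|\hat A(\cdot,k)\|_{L^2(J)}+\langle k\rangle^{-2}\|\partial_t\hat A(\cdot,k)\|_{L^2(J)}.$$
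By (1.4) and Cauchy–Schwarz, $\sum_ke_k\lesssim1/\mu$.

Extend $A$ from $J$ to all times by reflection and a cutoff at scale $|J|=\nu^{-2}$. Apply the inequality $\|\hat h\|_{L^1(\mathbb R)}\lesssim L\|h\|_2+L^{-1}\|h'\|_2$ in time, with $L=\nu+|k|$. On $J$ we obtain
$$A=\sum_k\int e^{i(k\cdot x+\omega t)}c(\omega,k)\,d\omega,\qquad\int|c(\omega,k)|\,d\omega\lesssim(\nu+|k|)e_k, \tag{4.5}$$
with $c(-\omega,-k)=\overline{c(\omega,k)}$. In particular, $a:=S_\nu A$ satisfies
$$\|a\|_\infty\lesssim\nu/\mu. \tag{4.6}$$

**Step 3: a shift in time.** Fix $t\in J$ and put $\tau_1=\min(\tau_0,t_+-t)$. For $0<\tau\le\tau_1$, the function $w(\tau)=e^{-i\tau\Delta}v(t+\tau)$ satisfies
$$i\partial_\tau w=S_\lambda e^{-i\tau\Delta}(B_Av+f)(t+\tau).$$
Split $A=S_\rho A+(1-S_\rho)A$, where $\rho=\rho(\tau)=\mu/(\lambda\tau)\ge\nu$.

The operator $e^{-i\tau\Delta}e^{ik\cdot x}e^{i\tau\Delta}$ is a translation followed by multiplication by a unimodular function. It is therefore an isometry of $L^\infty$. By (4.5), the contribution of $S_\rho A$ to $\|\partial_\tau w\|_\infty$ is $O(q(\tau)\|w(\tau)\|_\infty)$, where
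$$q(\tau)=\lambda\sum_{|k|\le2\rho(\tau)}(\nu+|k|)e_k.$$
The mode $k$ occurs only when $\lambda\tau|k|\le2\mu$. Hence
$$\int_0^{\tau_0}q\,d\tau\le(\lambda\tau_0\nu+2\mu)\sum_ke_k\lesssim1.$$
By (4.3) and (1.4), the contribution of $(1-S_\rho)A$ is
$$\lesssim\tau^{-d/2}\lambda\|(1-S_\rho)A\|_2\|v\|_2\lesssim\lambda(\tau\rho)^{-d/2}b=\lambda(\lambda/\mu)^{d/2}b.$$
Gronwall's inequality, run backwards from $\tau_1$, gives
$$\|v(t)\|_\infty\lesssim\|e^{-i\tau_1\Delta}v(t+\tau_1)\|_\infty+\mathcal E+\int_t^{t+\tau_1}\|S_\lambda e^{i(t-t')\Delta}f(t')\|_\infty\,dt'.$$
By Step 1 and Minkowski's inequality, the last term has $L^2_t$ norm $O(\lambda^{d/2-1})$. The same holds for the first term on $t>t_+-\tau_0$, where it is the norm of the free wave $e^{i(t-t_+)\Delta}v(t_+)$. It remains to prove
$$\|e^{-i\tau_0\Delta}v\|_{L^2(J;L^\infty)}\lesssim\lambda^{d/2-1}\log\lambda. \tag{4.7}$$

**Step 4: resonance classes.** For $\xi\in\mathbb R^d$ with $|\xi|\le2\lambda$, define
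$$\kappa(\xi)=\lambda\sum_{0<|k|\le2\nu}\int\frac{|k|\,|c(\omega,k)|}{\nu^2+|\omega+2k\cdot\xi|}\,d\omega.$$
If $\Pi=\{\xi:\omega+2k\cdot\xi=0\}$, the integrand is at most $2|c(\omega,k)|/(1+\operatorname{dist}(\xi,\Pi))$. Thus (4.4) and (4.5) give
$$\mathcal S(\kappa)\lesssim(\nu/\mu)\lambda^{d-2}\log\lambda\lesssim\nu\lambda^{d-2}.$$

Let $R$ run over $\nu,2\nu,4\nu,\dots,R_*$, where $R_*$ is the first of these numbers that is at least $\lambda/\mu$. Put $G_R=\{\kappa\le R\}$. For $R<R_*$, choose $0\le m_R\le1$ equal to $1$ on $G_R$, supported within distance $R$ of $G_R$, and with $|\partial^\gamma m_R|\lesssim R^{-|\gamma|}$. Set $m_{\nu/2}=0$, $m_{R_*}=1$, and
$$p_R=\chi(\cdot/\lambda)(m_R-m_{R/2}),\qquad Q_R=p_R(D)e^{-i\tau_0\Delta}.$$
Then $e^{-i\tau_0\Delta}v=\sum_RQ_Rv$, a sum of $O(\log\lambda)$ terms.

For $R>\nu$, the symbol $p_R$ vanishes on $G_{R/2}$, so $p_R^2\le2\kappa/R$. For $R=\nu$, use $p_R^2\le1$. In both cases
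$$\mathcal S(p_R^2)\lesssim(\nu/R)\lambda^{d-2}. \tag{4.8}$$

Fix $R$ and divide $J$ into $R/\nu$ intervals $J'$ of length $1/(R\nu)$. We shall prove
$$\|Q_Rv\|_{L^2(J';L^\infty)}\lesssim(\nu/R)^{1/2}\lambda^{d/2-1}+|J'|^{1/2}\mathcal E. \tag{4.9}$$
Square summation over $J'$, together with (4.2), then gives (4.7).

**Step 5: packets on $J'$.** Let $\ell=1/\nu$, so that $|J'|=\ell/R$ and $\tau_0\le2\ell/R$. We claim that, for $t,t'\in J'$,

> $(\ast)$ $U_a(t,t')Q_R^*\delta_y$ is the periodization of a sum of $(\ell,R)$-packets $F_\xi$ at $(y+2(t-t'+\tau_0)\xi,\ \xi)$, where $\xi\in R\mathbb Z^d$ and $|\xi|\lesssim\lambda$.

Decompose $p_R(D)\delta_y$ into packets. Lemma 4 with zero coefficients handles the factor $e^{i\tau_0\Delta}$ in $Q_R^*$.

Suppose $R<R_*$. For each nonzero packet, choose $\xi'\in G_R$ with $|\xi'-\xi|\lesssim R$, and put
$$\varphi=-\sum_k\chi(k/\nu)\int\frac{2\xi'\cdot c(\omega,k)}{\nu^2+i(\omega+2k\cdot\xi')}\,e^{i(k\cdot x+\omega t)}\,d\omega.$$
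This function is real and solves $(\partial_t+2\xi'\cdot\nabla+\nu^2)\varphi=-2\xi'\cdot a$, so it is smooth on $J\times\mathbb T^d$. Moreover $\|\nabla\varphi\|_\infty\lesssim\kappa(\xi')\le R$. In Lemma 4, at frequency $\xi'$, we have
$$V=-\nu^2\varphi+2a\cdot\nabla\varphi+|\nabla\varphi|^2.$$
By (4.6) and Bernstein's inequality,
$$\|\tilde a\|_\infty\lesssim R,\qquad\|\nabla\tilde a\|_\infty\lesssim\nu R,\qquad\|\nabla V\|_\infty\lesssim\nu R^2.$$
If $R=R_*$, the same bounds hold with $\varphi=0$ and $\xi'=\xi$, because $\|\nabla V\|_\infty\lesssim\lambda\nu^2/\mu\le\nu R^2$.

In both cases $\Lambda\lesssim R\nu=1/|J'|$, so Lemma 4 applies. Since $|J'||\xi-\xi'|\lesssim\ell$, this proves $(\ast)$.

**Step 6: the homogeneous estimate.** We claim that
$$\|Q_RU_a(\cdot,t')\|^2_{L^2\to L^2(J';L^\infty)}\lesssim(\nu/R)\lambda^{d-2},\qquad t'\in J'. \tag{4.10}$$
Partition $J'$ into consecutive intervals of length $\tau_0$, the last possibly shorter. By (4.6), $\|S_{2\lambda}B_a\|_{L^2\to L^2}\lesssim1/\tau_0$. Since $Q_R=Q_RS_{2\lambda}$, estimate (4.8) and Duhamel's formula give the bound (4.10) on each of these short intervals. By Cauchy–Schwarz, this controls the part of the $TT^*$ operator coming from equal or adjacent intervals.

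In the remaining part, $|t-t'|\ge\tau_0$. The functions $Q_RF_\xi$ are packets at $(y+2(t-t')\xi,\xi)$. Also
$$\frac\ell{|\tau|}(1+\lambda|\tau|)\le\frac{2\lambda}\mu\qquad\text{for }|\tau|\ge\tau_0. \tag{4.11}$$
Hence (3.1) and (3.2) give $\|Q_RU_a(t,t')Q_R^*\|_{L^1\to L^\infty}\lesssim(\lambda/\mu)^d$. The contribution of this part is at most a constant times
$$|J'|(\lambda/\mu)^d\le(\nu/R)\lambda^d\mu^{-d-2}\le(\nu/R)\lambda^{d-2}.$$
This proves (4.10).

**Step 7: the high frequencies of $A$.** Let $h=A-a$, and let $t_1$ be the right endpoint of $J'$. Then
$$v(t)=U_a(t,t_1)v(t_1)+i\int_t^{t_1}U_a(t,t')(f+B_hv)(t')\,dt'.$$
After applying $Q_R$, the terms containing $v(t_1)$ and $f$ are controlled by (4.10). So (4.9) follows if we show that
$$|\langle B_hv(t'),F\rangle|\lesssim\lambda(\lambda/\mu)^{d/2}b(t'),\qquad F=U_a(t',t)Q_R^*\delta_y,\quad t'\ge t. \tag{4.12}$$

By $(\ast)$, $F$ is a sum of periodized packets $F_\xi^{\rm per}$ centred at $y+2\tau\xi$, where $\tau=t'-t+\tau_0\in[\tau_0,3\ell/R]$. Let $\mathcal B$ be a ball of radius $\ell$ with centre $x_0$, and let $\zeta$ be the periodization of $\chi((\cdot-x_0)/\ell)$. The packet bounds give
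$$\big\|\langle(D-\xi)/R\rangle^d(\zeta F_\xi^{\rm per})\big\|_2\lesssim R^{d/2}W_\xi,\qquad W_\xi=\sum_{n\in\Gamma}\Big\langle\frac{x_0+n-y-2\tau\xi}\ell\Big\rangle^{-d-1}\lesssim1.$$
We have $\sum_\xi\langle(k-\xi)/R\rangle^{-2d}\lesssim1$ for every $k$. So Cauchy–Schwarz on the Fourier side, followed by (3.2) and (4.11), yields
$$\|F\|_{L^2(\mathcal B)}^2\lesssim\sum_\xi R^dW_\xi^2\lesssim(\lambda/\mu)^d.$$
The same bound holds for $DF/\lambda$, since each $DF_\xi/\lambda$ is again a packet.

Cover the torus by such balls, with bounded overlap. For $\rho\gtrsim\nu$, Sobolev embedding on balls of radius $1/\rho$ gives $\sum_{\mathcal B}\|P_\rho h\|^2_{L^\infty(\mathcal B)}\lesssim\rho^d\|P_\rho h\|_2^2$. Since $h$ has spectrum in $|k|\ge\nu$,
$$\Big(\sum_{\mathcal B}\|h\|^2_{L^\infty(\mathcal B)}\Big)^{1/2}\lesssim\sum_\rho\rho^{d/2}\|P_\rho h\|_2\lesssim b.$$
Thus $\|hF\|_2+\lambda^{-1}\|h\cdot DF\|_2\lesssim(\lambda/\mu)^{d/2}b$. Together with
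$$|\langle B_hv,F\rangle|\le\|Dv\|_2\|hF\|_2+\|v\|_2\|h\cdot DF\|_2,$$
this proves (4.12), and hence Theorem 2(b). ∎

## 5. Estimates for smooth Schrödinger maps

Since $\mathcal J$ is parallel, the linearization of (1.1) for a tangent field $Y$ along $u$ is
$$\nabla^u_tY=\mathcal J\big(\nabla^u_k\nabla^u_kY+\mathrm{Rm}(Y,\partial_ku)\partial_ku\big), \tag{5.1}$$
where $\mathrm{Rm}$ is the curvature of $\mathcal N$. Each $Y=\partial_ju$ solves this equation. Fix $\sigma$ and $\alpha$ as in Theorem 1. From now on, constants may depend on $M$.

**Proposition 5.** *There is $T=T(M)>0$ such that every smooth admissible $u_0$ with $\|u_0\|_{H^\sigma}\le M$ has a smooth solution on $[0,T]$. It satisfies*
$$\|u\|_{L^\infty H^{r+1}}\lesssim_r1+\|u_0\|_{H^{r+1}}\qquad\text{for all }r>0, \tag{5.2}$$
*and every smooth solution of (5.1) satisfies*
$$\|Y\|_{L^\infty H^{\sigma-1}}+\|Y\|_{L^2C^\alpha}\lesssim\|Y(0)\|_{H^{\sigma-1}}. \tag{5.3}$$
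*In particular, $\|u\|_{L^2C^{1+\alpha}}\lesssim1$.*

*Proof.* Put $\varepsilon=\alpha/2$ and
$$\beta(t)=1+\|u(t)\|_{C^{1+\varepsilon}},\qquad E_r(t)=1+\|u(t)\|_{H^{r+1}}.$$
Choose $\delta>0$ with $3\delta$ less than the injectivity radius of $\mathcal N$. We first prove the estimates on any interval $[0,T']$ on which $u$ is smooth and
$$\|u(t)\|_{H^{d/2+\varepsilon}}\le M+1,\qquad\int_0^{T'}\beta^2\,dt\le1,\qquad\operatorname{dist}(u(t,x),u_0(x))\le\delta. \tag{5.4}$$

**Step 1: a frame.** Embed $\mathcal X=\mathbb T^d\times\mathcal N$ in a Euclidean space by a product embedding. Let $z(t,x)=(x,u(t,x))$, and regard $T\mathcal N$ as a Hermitian bundle over $\mathcal X$.

In setting (A), choose a complementary Hermitian bundle with a unitary connection, such that the direct sum is trivial. A unitary trivialization gives a complex linear isometric bundle map $\iota:T\mathcal N\to\mathbb C^m$ and a skew-Hermitian one-form $\Theta$ with
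$$\iota(z)\nabla^u_jY=\big(\partial_j+\Theta(z)(\partial_jz)\big)\iota(z)Y,\qquad j=0,\dots,d,\quad\partial_0=\partial_t. \tag{5.5}$$

In setting (B) we can take $m=1$. Indeed, the admissible data in the $M$-ball are precompact in $C^0$, so they contain a finite $\delta$-net. For each $\bar u$ in the net, the bundle is trivial on $\{(x,p):\operatorname{dist}(p,\bar u(x))<3\delta\}$, because this set deformation retracts onto the graph of $\bar u$. A smooth unit section gives (5.5) there. For a suitable $\bar u$, (5.4) keeps $z$ in the compact subset where the distance is at most $2\delta$. Only finitely many frames occur, so all constants are uniform.

In both settings, extend $\iota$ and $\Theta$ from a neighbourhood of the relevant compact set to the Euclidean space, smoothly and with compact support, keeping $\Theta$ skew-Hermitian. Put $\Omega=d\Theta+\Theta\wedge\Theta$.

**Step 2: the gauge.** Let $z_\rho=S_\rho z$, and let a dot denote $\rho\partial_\rho$. Define unitary matrices $g_\rho(t,x)$ by
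$$\dot g_\rho=-\Theta(z_\rho)(\dot z_\rho)\,g_\rho,\qquad g_1=\mathrm{Id}.$$
Since $z$ is smooth, $g_\rho$ converges smoothly to a unitary matrix $g$ as $\rho\to\infty$. Define Hermitian matrices $A_j$ by
$$iA_j=g^{-1}\partial_jg+g^{-1}\Theta(z)(\partial_jz)g.$$
Form the same expression from $g_\rho$ and $z_\rho$, and differentiate it in $\rho$. This gives
$$iA_j=\Theta(z_1)(\partial_jz_1)+\int_1^\infty g_\rho^{-1}\,\Omega(z_\rho)(\dot z_\rho,\partial_jz_\rho)\,g_\rho\,\frac{d\rho}\rho,\qquad j=0,\dots,d. \tag{5.6}$$

Because $z$ is bounded, $\|\partial^\gamma z_\rho\|_\infty+\|\partial^\gamma\dot z_\rho\|_\infty\lesssim\rho^{|\gamma|}$ for spatial derivatives. Differentiating the equation for $g_\rho$ and using unitarity, we get $\|\partial^\gamma g_\rho\|_\infty\lesssim\rho^{|\gamma|}$ by induction.

Next, $\|\nabla u\|_{L^d}\lesssim1$ by (5.4). Hence (1.1) implies
$$[\partial_tz]_1\lesssim\|\nabla u\|_\infty+\big\||\nabla u|^2\big\|_{L^d}\lesssim\beta. \tag{5.7}$$
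Therefore
$$\|\partial^\gamma\nabla z_\rho\|_\infty\lesssim\rho^{|\gamma|}\min(\beta,\rho),\qquad\|\partial^\gamma\partial_tz_\rho\|_\infty\lesssim\beta\rho^{1+|\gamma|}.$$
Write $A=(A_1,\dots,A_d)$. Apply (2.3), with $\theta=0$ or $1$, to (5.6) and to the integral equation for $g$. For $r>0$ we obtain
$$\begin{gathered}\|g\|_{H^r}\lesssim1+\|u\|_{H^r},\qquad\|A\|_{H^r}\lesssim E_r,\qquad\|A\|_{C^\varepsilon}\lesssim\beta,\\ \|A\|_{C^{1+\varepsilon}}+\|A_0\|_{C^\varepsilon}\lesssim\beta^2,\qquad\|A\|_{H^{r+1}}+\|A_0\|_{H^r}\lesssim\beta E_r.\end{gathered} \tag{5.8}$$
The third bound uses $\|z\|_{C^\varepsilon}\lesssim1$. In particular, (1.3) holds with $b=C\beta$.

In setting (B), (1.4) also holds. The bound on $A$ follows from (5.8) and (5.4). For the time derivative, put $r_0=d/2-2+\varepsilon>0$. Since $m=1$,
$$\partial_tA_j=\partial_jA_0-i\,\Omega(z)(\partial_tz,\partial_jz).$$
The first term is $O(\beta)$ in $H^{r_0}$, by (5.8). Estimate (2.1), with $\theta=2$ and $\theta=1$ respectively, gives
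$$\|\mathcal J(u)\Delta u\|_{H^{r_0}}\lesssim1,\qquad\|\Omega(z)(\cdot,\partial_jz)\|_{H^{r_0+1}}\lesssim1.$$
Now apply (2.1) with $h=\partial_tz$ and $\theta=1$, using (5.7). The second term is then also $O(\beta)$ in $H^{r_0}$.

**Step 3: the gauged equation.** Put $v=g^{-1}\iota(z)Y$. By (5.5), equation (5.1) becomes
$$i\partial_tv=H_Av+Zv,\qquad Z=A_0+\sum_{k=1}^dA_k^2+W. \tag{5.9}$$
Here $W$ is real linear. Its entries are quadratic forms in $\nabla u$, with coefficients that are smooth functions of $(z,g)$.

These coefficients are bounded, and are $O(E_r)$ in $H^{r+1}$. The product $\nabla u\otimes\nabla u$ is $O(\beta E_r)$ in $H^r$ and $O(\beta)$ in $L^d$. So (2.1) with $\theta=1$ gives $\|W\|_{H^r}\lesssim\beta E_r$. Together with (5.8), this yields
$$\|Z\|_\infty\lesssim\beta^2,\qquad\|Z\|_{H^r}\lesssim\beta E_r.$$
Let $f_\lambda=(i\partial_t-H_A)P_\lambda v=[P_\lambda,B_A]v+P_\lambda(Zv)$. By Lemma 3,
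$$\mathcal F_r:=\Big(\sum_\lambda\lambda^{2r}\|f_\lambda\|_2^2\Big)^{1/2}\lesssim\beta^2\|v\|_{H^r}+\beta E_r\|v\|_\infty. \tag{5.10}$$
Since $H_A$ is symmetric, $\frac d{dt}\|v\|_{H^r}\le\mathcal F_r$.

Each of $v$ and $Y$ is a smooth matrix function of $(z,g)$ times the other, and $|v|=|Y|$. Put $p=d/(1-\varepsilon)$, so that $H^{d/2-1+\varepsilon}\subset L^p$. By (2.1) with $\theta=1-\varepsilon$,
$$\|v\|_{H^r}\lesssim\|Y\|_{H^r}+E_{r-\varepsilon}\|Y\|_p,\qquad\|Y\|_{H^r}\lesssim\|v\|_{H^r}+E_{r-\varepsilon}\|v\|_p. \tag{5.11}$$

**Step 4: proof of (5.2).** Let $v_j$ correspond to $Y=\partial_ju$. Then $\|v_j\|_p\lesssim1$ and $\|v_j\|_\infty\lesssim\beta$. By interpolation, $E_{r-\varepsilon}\le\eta E_r+C_\eta$ for every $\eta>0$. So (5.11) gives $E_r\sim1+\sum_j\|v_j\|_{H^r}$. By (5.10), the derivative of the latter quantity is $O(\beta^2E_r)$. Gronwall's inequality proves (5.2).

**Step 5: proof of (5.3).** Take $r=\sigma-1$. Now $E_r\lesssim1$, so (5.11) gives $\|v\|_{H^r}\sim\|Y\|_{H^r}$. Since $H^\sigma\subset C^\alpha$, we also have $\|v\|_{C^\alpha}\sim\|Y\|_{C^\alpha}$.

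Choose $s$ with $s_*<s<\sigma-d/2-\alpha$. Apply Theorem 2 to each $P_\lambda v$ on a subinterval $I=[t_0,t_1]$, multiply by $\lambda^\alpha$, and sum. With the energy inequality and (5.10), we get
$$\|v\|_{L^\infty H^r}+\|v\|_{L^2C^\alpha}\lesssim\|v(t_0)\|_{H^r}+\|\beta\|_{L^2}^2\|v\|_{L^\infty H^r}+\|\beta\|_{L^2}\|v\|_{L^2L^\infty},$$
where all time norms are taken over $I$. By (5.4), we can split $[0,T']$ into $O(1)$ intervals on which the last two terms can be absorbed. This proves (5.3).

**Step 6: closing the bootstrap.** By (5.3), $\|u\|_{L^2C^{1+\alpha}}\lesssim1$. Interpolation with $\|u\|_\infty\lesssim1$ gives
$$\beta\lesssim(1+\|u\|_{C^{1+\alpha}})^{(1+\varepsilon)/(1+\alpha)}.$$
So $\int_0^{T'}\beta^2\lesssim(T')^c$ for some $c>0$.

By (1.1), $\|\partial_tu\|_{H^{-1}}\lesssim\beta$, and so $\|u(t)-u_0\|_{H^{-1}}\lesssim t^{1/2}$. Interpolating with the $H^\sigma$ bound gives $\|u(t)-u_0\|_{H^{d/2+\varepsilon}}\lesssim t^{c'}$ for some $c'>0$.

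Hence all three conditions in (5.4) are strictly improved if $T'\le T(M)$. A continuity argument, (5.2) and the theorem of [DW] finish the proof. ∎

## 6. Proof of Theorem 1

### Uniqueness

**Lemma 6.** *Any two weak solutions $u,\tilde u\in C([0,T];H^1)\cap L^2(0,T;W^{1,\infty})$ satisfy*
$$\|u(t)-\tilde u(t)\|_2\le C\exp\Big(C\int_0^t\big(\|\nabla u\|_\infty^2+\|\nabla\tilde u\|_\infty^2\big)dt'\Big)\|u(0)-\tilde u(0)\|_2.$$

*Proof.* Choose a smooth function $\Phi$ on $\mathcal N\times\mathcal N$ that equals $\frac12\operatorname{dist}^2$ near the diagonal and is positive off the diagonal. Then $\Phi(p,q)\sim|p-q|^2$. We claim that, for the product complex structure,
$$|\operatorname{Hess}\Phi(X,\mathcal JX)|\lesssim\Phi\,|X|^2. \tag{6.1}$$
Away from the diagonal this follows by compactness.

Near the diagonal, let $\gamma:[0,1]\to\mathcal N$ be the short geodesic from $p$ to $q$, with parallel transport $\mathcal P$. Let $V$ be the Jacobi field with endpoint values $X=(X_0,X_1)$. The second variation formula gives
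$$\operatorname{Hess}\Phi(X,X)=\int_0^1\big(|V'|^2-\langle\mathrm{Rm}(V,\gamma')\gamma',V\rangle\big).$$
In a parallel frame, $|V''|\lesssim\Phi|V|$. So $V'=X_1-\mathcal PX_0+O(\Phi|X|)$. Polarization then gives
$$\operatorname{Hess}\Phi(X,X')=\langle X_1-\mathcal PX_0,\ X_1'-\mathcal PX_0'\rangle+O(\Phi|X||X'|).$$
For $X'=\mathcal JX$ the first term vanishes, because $\mathcal J$ is skew and commutes with $\mathcal P$. This proves (6.1).

The pair $w=(u,\tilde u)$ is a weak Schrödinger map into $\mathcal N\times\mathcal N$, with $w\in L^2H^1$ and $\partial_tw\in L^2H^{-1}$. Extend $\Phi$ to a smooth compactly supported function that is constant in normal directions near $\mathcal N\times\mathcal N$. The chain rule, justified by mollification, and (1.1) give
$$\frac d{dt}\int\Phi(w)\,dx=\int\partial_kw\cdot\partial_k\big(\mathcal J\operatorname{grad}\Phi(w)\big)\,dx=-\int\operatorname{Hess}\Phi(\partial_kw,\mathcal J\partial_kw)\,dx.$$
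Now apply (6.1) and Gronwall's inequality. ∎

This proves part 2 of Theorem 1.

Below, $\pi$ denotes a smooth compactly supported extension of the nearest point projection onto $\mathcal N$. By (2.1) with $\theta=1$,
$$\|\pi'(f)h\|_{H^{\sigma-1}}\lesssim\|h\|_{H^{\sigma-1}}\quad\text{for }f\text{ in a bounded subset of }H^\sigma. \tag{6.2}$$
All auxiliary data used below lie in an $H^\sigma$ ball whose radius depends only on $M$. They are homotopic to admissible data, and hence admissible. We take $T$ from Proposition 5 for this larger ball.

### The Lipschitz bound for smooth data

Suppose first that $\|u_0-\tilde u_0\|_\infty$ exceeds a small fixed constant. Interpolation with the $H^\sigma$ bound gives $\|u_0-\tilde u_0\|_2\gtrsim1$. Then (1.2) follows from (5.2).

Otherwise, let $u^\zeta$ be the solution with data $u_0^\zeta=\pi(u_0+\zeta(\tilde u_0-u_0))$, for $0\le\zeta\le1$. By Lemma 6, the map $\zeta\mapsto u^\zeta$ is Lipschitz into $L^\infty L^2$. By (5.2) and interpolation, it is continuous into every $L^\infty H^k$. As a Lipschitz map into the Hilbert space $L^2_{t,x}$, it has a derivative $Y^\zeta$ for almost every $\zeta$, and
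$$\tilde u-u=\int_0^1Y^\zeta\,d\zeta.$$

Passing to the limit in difference quotients of (1.1) shows that $Y^\zeta\in L^\infty L^2$ is a weak solution of the linearized equation, with data $\partial_\zeta u_0^\zeta$. It is tangent along $u^\zeta$, so its gauge transform solves (5.9). That system has smooth coefficients, and $H_A$ is symmetric. By the energy method it has a smooth solution for smooth data, and by duality its $L^\infty L^2$ solutions are unique. Thus $Y^\zeta$ is smooth.

Now (5.3) and (6.2) give $\|Y^\zeta\|_{L^\infty H^{\sigma-1}}\lesssim\|\tilde u_0-u_0\|_{H^{\sigma-1}}$. Integrating in $\zeta$ proves (1.2) for smooth data.

### Existence and continuous dependence

Let $u_0\in H^\sigma$ be admissible, with norm at most $M$. For dyadic $\lambda\ge\lambda_0(M)$, the map $\pi(S_\lambda u_0)$ is smooth, takes values in $\mathcal N$, and is uniformly close to $u_0$. Let $u^{(\lambda)}$ be the solution with these data. Define the $\ell^2$ sequence
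$$c_\lambda=\lambda^{-1}+\sum_\rho\min(\rho/\lambda,\lambda/\rho)\,\rho^\sigma\|P_\rho u_0\|_2.$$
Moser's estimate and (5.2) give $\|u^{(\lambda)}\|_{L^\infty H^{\sigma+1}}\lesssim\lambda c_\lambda$. Estimate (6.2) and the smooth case of (1.2) give $\|u^{(2\lambda)}-u^{(\lambda)}\|_{L^\infty H^{\sigma-1}}\lesssim\lambda^{-1}c_\lambda$. Hence
$$\rho^\sigma\|P_\rho(u^{(2\lambda)}-u^{(\lambda)})\|_{L^\infty L^2}\lesssim\min(\rho/\lambda,\lambda/\rho)\,c_\lambda.$$
By Schur's test, $u^{(\lambda)}$ converges in $C([0,T];H^\sigma)$ to a limit $u$, and
$$\|u-u^{(\lambda)}\|_{L^\infty H^\sigma}\lesssim\Big(\sum_{\rho\ge\lambda}c_\rho^2\Big)^{1/2}. \tag{6.3}$$
The limit takes values in $\mathcal N$ and solves (1.1) with data $u_0$. The $L^2C^{1+\alpha}$ bound passes to the limit by Fatou's lemma, and (1.2) passes to the limit directly. For smooth data, Lemma 6 identifies $u$ with the solution from Proposition 5.

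Finally, fix $\lambda$. The map $u_0\mapsto u^{(\lambda)}$ is Lipschitz into $C([0,T];H^{\sigma-1})$ and bounded into $C([0,T];H^{\sigma+1})$. It is therefore continuous into $C([0,T];H^\sigma)$. The right side of (6.3) tends to zero uniformly on compact subsets of $H^\sigma$. So $u_0\mapsto u$ is continuous as well, and Theorem 1 is proved. ∎
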